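\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\aleg[2]{\genfrac{[}{]}{}{}{#1}{#2}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hurwitz class numbers modulo powers of $2$]{A classification of the
congruences mod $2^k$ for Hurwitz class numbers and a related additive problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020 Beckwith, Raum and Richter began a systematic study of the congruences
$H(an+b)\equiv0\pmod{\ell}$ for Hurwitz class numbers and primes $\ell>3$.
Modulo powers of $2$ many such congruences are known, but they have not been
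classified. We find all of them, by determining the set of $2$-adic valuations
of $H$ on every arithmetic progression. The answer is given by the rank of a
small matrix of Kronecker symbols. We also use the parity of $H$ to show that
every $N\equiv4\pmod 8$ with no prime factor congruent to $\pm1$ mod $11$ is a
square plus a prime times a square.
\end{abstract}

\maketitle

\section{Introduction}

We determine all Ramanujan-type congruences modulo powers of $2$ for the Hurwitz
class numbers. For $N>0$ the \textbf{Hurwitz class number} $H(N)$ counts the
classes of positive definite binary quadratic forms of discriminant $-N$, each
weighted by the reciprocal of the order of its stabilizer in
$\mathrm{PSL}_2(\mathbb Z)$. It vanishes unless $N\equiv0,3\pmod4$. A
\textbf{Ramanujan-type congruence} mod $2^k$ is a statement
\begin{equation}\label{eq:cong}
H(an+b)\equiv0\pmod{2^k}\qquad\text{whenever $an+b>0$.}
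\end{equation}
We write $v_\ell$ for the $\ell$-adic valuation and $v=v_2$, so that
\eqref{eq:cong} means $v(H(an+b))\ge k$.

Beckwith, Raum and Richter \cite{BRR1,BRR2} studied the analogous congruences
modulo a prime $\ell>3$, such as $H(125n+25)\equiv0\pmod5$. They showed that
$\ell$ must divide $a$ and $b$ when $-b$ is a square mod $a$. A theorem of Wiles
\cite{Wiles} on class numbers with local conditions also restricts the
congruences to odd moduli. These results do not cover the prime $2$, where
congruences are abundant. Ono and Sze \cite{OS} obtained infinite families of
them from genus theory in their work on $4$-cores. Chen and Garvan \cite{CG}
determined when $H(4n+3)$ is divisible by $4$, and deduced congruences mod $4$
for unimodal sequences and mock theta functions. This leaves the following

\begin{problem}\label{prob}
For which $a$, $b$ and $k$ does \eqref{eq:cong} hold?
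\end{problem}

In this paper we solve Problem \ref{prob} completely. Fix $a\ge1$ and $b$, let
$P$ be the product of the primes dividing $2a$, and let
$$
\A=\{N>0:\ N\equiv b\pmod a,\ N\equiv0,3\pmod4\}.
$$
We may assume that $\A$ is nonempty. For odd $m>0$ put $m^*=(-1)^{(m-1)/2}m$.
The \textbf{prime discriminants} are $-4$, $\pm8$, and the numbers $p^*$ for odd
primes $p$. Write $N\in\A$ as
$$
N=sm,\qquad\text{every prime factor of $s$ divides $P$},\qquad (m,P)=1.
$$
Since $-N/m^*\equiv0,1\pmod4$, there is a unique factorization
$$
-N=\Delta g^2,\qquad \Delta=d_1\cdots d_r\,m^*,
$$
where $g\ge1$, $r\ge0$, and $d_1,\dots,d_r$ are prime discriminants belonging to
distinct primes $p_1,\dots,p_r$ dividing $P$. When the Kronecker symbol
$\leg{x}{y}$ is nonzero, let $\aleg{x}{y}\in\mathbb F_2$ be $0$ or $1$ according
as it is $1$ or $-1$. Define the $(r+1)\times r$ matrix $M=M(N)$ over
$\mathbb F_2$ by
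$$
M_{ij}=\aleg{d_j}{p_i}\quad(i\ne j),\qquad
M_{ii}=\aleg{\Delta/d_i}{p_i},\qquad
M_{r+1,j}=\aleg{d_j}{m},
$$
for $1\le i,j\le r$. Finally let
\begin{equation}\label{eq:e}
e(N)=2r-\rank M+v(G(\Delta,g)),
\end{equation}
where
$$
G(\Delta,g)=\sum_{c\mid g}\mu(c)\leg{\Delta}{c}\sigma(g/c),
$$
and $\sigma$ is the sum of divisors. The number $e(N)$ depends only on $s$ and
on $m$ mod $4P$.

\begin{theorem}\label{thm:main}
Let $E$ be the least value of $e(N)$ on $\A$. Let $\mathcal S$ be the set of $s$
for which $\A$ contains some $N=sm$ with $m$ a square. Then
\begin{equation}\label{eq:values}
\{v(H(N)):N\in\A\}=\{E,E+1,E+2,\dots\}\cup\{v(H(s)):s\in\mathcal S\}.
\end{equation}
Hence \eqref{eq:cong} holds if and only if
\begin{enumerate}
\item[(1)] $e(N)\ge k$ for every $N=sm\in\A$, and
\item[(2)] $H(s)\equiv0\pmod{2^k}$ for every $s\in\mathcal S$.
\end{enumerate}
In both conditions it suffices to consider $s$ dividing $4aP^3$.
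\end{theorem}

\begin{remark}
The criterion is finite, since only the class of $m$ mod $8a$ matters. Apart
from the finitely many fields in (2), no congruence depends on the $8$-rank or
any higher rank of a class group.
\end{remark}

For example, let $p$ be an odd prime and let $N=pm\equiv3\pmod4$, with $m$ in a
fixed reduced class mod $8p$. Both entries of $M$ equal $\aleg{m}{p}$. So
$H(N)\equiv0\pmod4$ throughout if and only if $\leg{m}{p}=1$ and the class of
$m$ contains no square. These congruences also follow from \cite{CG}, and we see
that none of them holds mod $8$.

With $r$ prescribed ramified primes, genus theory alone gives at most the
modulus $2^r$. The true limit is its square.

\begin{cor}\label{cor:size}
Suppose $\A$ contains a square-free integer and $(a,b)$ has $r$ prime factors.
Then \eqref{eq:cong} implies $k\le2r$. This is sharp for every $r$. If $Q$ is a
product of $r$ distinct primes congruent to $1$ mod $4$ which are quadratic
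residues of one another, then
$$
H(4Q^2n-Q)\equiv0\pmod{4^r}\qquad(n\ge1).
$$
\end{cor}

Thus $H(84100n-145)\equiv0\pmod{16}$. We also obtain the analog at the prime $2$
of the theorem of Beckwith, Raum and Richter.

\begin{cor}\label{cor:nonhol}
If $-b$ is a square mod $a$ and \eqref{eq:cong} holds with $k\ge1$, then
$2^{2k-1}$ divides both $a$ and $b$.
\end{cor}

Our last result finds odd class numbers in quadratic progressions. Hardy and
Littlewood \cite[Conjecture H]{HL} conjectured that every large non-square is a
square plus a prime. Davenport and Heilbronn \cite{DH} proved this for almost
all integers, but results of that kind say nothing about a given integer. If the
prime may be multiplied by a square, we can treat an explicit class of integers
with no exceptions.

\begin{theorem}\label{thm:HL}
Let $N\equiv4\pmod8$ be positive. Suppose that at least one of the following
holds.
\begin{enumerate}
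\item[(1)] $N$ has no prime factor congruent to $\pm1$ mod $7$.
\item[(2)] $N$ has no prime factor congruent to $\pm1$ mod $11$.
\item[(3)] $N$ has no prime factor congruent to $\pm1,\pm7,\pm8$ mod $19$.
\end{enumerate}
Then $N=t^2+py^2$ for some prime $p$ and some integers $t,y\ge1$.
\end{theorem}

\begin{remark}
This is only a partial result towards the conjecture, since we cannot take $y=1$
or remove the conditions on $N$. However $py^2$ has an odd number of prime
factors, so the theorem is subject to the parity obstruction of sieve theory.
\end{remark}

Section \ref{sec:class} contains the classical facts about $H(N)$ that we need.
In Section \ref{sec:prog} we prove Theorem \ref{thm:main} and its corollaries.
In Section \ref{sec:HL} we derive Theorem \ref{thm:HL} from the Eichler--Selberg
trace formula.

\section{Class numbers and their powers of $2$}\label{sec:class}

\subsection{The conductor}
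Let $-N=Df^2$ with $D$ a fundamental discriminant. Let $h(D)$ be the class
number and $w(D)$ the number of units of $\mathbb Q(\sqrt D)$. The class number
formula for orders \cite[Theorem 7.24]{Cox} gives
\begin{equation}\label{eq:H}
H(N)=\frac{2h(D)}{w(D)}\,G(D,f).
\end{equation}
In particular $v(H(N))=v(h(D))+v(G(D,f))$ unless $D=-4$. The integer $G(D,f)$ is
multiplicative in $f$, and
$$
G(D,\ell^j)=\sigma(\ell^j)-\leg{D}{\ell}\sigma(\ell^{j-1})
$$
for $\ell$ prime and $j\ge1$. The next lemma can be read off from this.

\begin{lemma}\label{lem:G}
Let $\ell$ be prime and $j\ge0$.
\begin{enumerate}
\item[(i)] If $\leg{D}{\ell}=1$ then $G(D,\ell^j)=\ell^j$.
\item[(ii)] If $\ell$ is odd then $G(D,\ell^j)$ is odd, unless $\ell\mid D$ and
$j$ is odd.
\item[(iii)] If $2\mid D$ then $G(D,2^j)$ is odd. If $\leg{D}{2}=-1$ then
$G(D,2^j)=3\cdot2^j-2$.
\end{enumerate}
\end{lemma}

\subsection{R\'edei matrices}
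Let $D=d_1\cdots d_\omega$ be the factorization of a negative fundamental
discriminant into prime discriminants, and let $p_i$ be the prime dividing
$d_i$. The \textbf{R\'edei matrix} $R=R(D)$ is the $\omega\times\omega$ matrix
over $\mathbb F_2$ with
$$
R_{ij}=\aleg{d_j}{p_i}\quad(i\ne j),\qquad R_{ii}=\aleg{D/d_i}{p_i}.
$$
Each of its rows has sum zero. We put
$$
\rho(D)=\omega-1-\rank R(D)\ge0.
$$

\begin{theorem}[Gauss, R\'edei \cite{Redei}; see also \cite{Stev}]\label{thm:redei}
The class group of $\mathbb Q(\sqrt D)$ has $2$-rank $\omega-1$ and $4$-rank
$\rho(D)$. Consequently
$$
v(h(D))\ge\omega-1+\rho(D),
$$
with equality if $\rho(D)=0$.
\end{theorem}

\section{Congruences on arithmetic progressions}\label{sec:prog}

We keep the notation of the introduction. For $N=sm\in\A$, let
$q_1,\dots,q_\kappa$ be the primes that divide $m$ to an odd power. Then
$-N=Df^2$, where
\begin{equation}\label{eq:D}
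D=d_1\cdots d_r\,q_1^*\cdots q_\kappa^*,\qquad f=gf',\qquad (f',P)=1.
\end{equation}
Since $\Delta=Df'^2$, we have $G(D,g)=G(\Delta,g)$.

\subsection{The lower bound}
Each prime $q_i$ contributes a factor $2$ by genus theory. The point of the next
lemma is that an extra prime can remove at most one factor $2$ from the $4$-rank.

\begin{lemma}\label{lem:lower}
Let $N=sm\in\A$. If $m$ is a square then $v(H(N))=v(H(s))$. Otherwise
$v(H(N))\ge e(N)$.
\end{lemma}

\begin{proof}
If $m$ is a square then $H(N)=H(s)G(D,f')$ and $(f',2D)=1$. The second factor is
odd by Lemma \ref{lem:G}(ii).

Now suppose $\kappa\ge1$. Delete the column of $q_\kappa$ from $R(D)$, and
replace the row of $q_\kappa$ by the sum of the rows of $q_1,\dots,q_\kappa$.
Neither step changes the rank, since the deleted column is the sum of the
others. Deleting the rows and columns of $q_1,\dots,q_{\kappa-1}$ now leaves
exactly $M$. Hence
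\begin{equation}\label{eq:rank}
\rank R(D)\le\rank M+2(\kappa-1),
\end{equation}
with equality when $\kappa=1$. By Theorem \ref{thm:redei},
$$
v(h(D))\ge2(r+\kappa-1)-\rank R(D)\ge2r-\rank M.
$$
As $D\ne-4$, the result follows from \eqref{eq:H} and \eqref{eq:e}.
\end{proof}

\subsection{Replacing one prime by two}
To attain the lower bound we must destroy the $4$-rank without leaving the
progression, and without using a single unnecessary prime. Changing a rank by
adjoining a well-chosen prime is a standard device; compare Gerth \cite{Gerth}
and Mazur and Rubin \cite{MR}. We need the following form of it.

\begin{lemma}\label{lem:split}
Let $D=D_1q^*$ be a negative fundamental discriminant, where $q$ is an odd
prime. Let $L$ be a positive multiple of $8D_1$ with $q\nmid L$. Then there are
distinct primes $q_1,q_2\nmid L$ with $q_1q_2\equiv q\pmod L$ and
$$
\rho(D_1q_1^*q_2^*)=\max(\rho(D)-1,\,0).
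$$
\end{lemma}

\begin{proof}
Let $q_1,q_2\nmid L$ be any distinct primes with $q_1q_2\equiv q\pmod L$. Then
$q_1^*q_2^*$ and $q^*$ have the same sign and are congruent mod $L$. Put
$D'=D_1q_1^*q_2^*$. In $R(D')$ add the row of $q_1$ to the row of $q_2$, and the
column of $q_1$ to the column of $q_2$. If we list $q_1$ last, the result is
$$
B=\begin{pmatrix}R(D)&\mathbf u\\ \mathbf z^T&c\end{pmatrix},
$$
with $q_2$ in the place of $q$. Indeed the congruences mod $L$ identify every
entry of the upper left block except the diagonal entry at $q$. That entry also
agrees, because the rows of the block have sum zero. For $p_i\mid D_1$ we have
$$
u_i=\aleg{q_1^*}{p_i}=\aleg{p_i}{q_1},\qquad z_i=\aleg{d_i}{q_1},
$$
by quadratic reciprocity. There are two cases.

\smallskip\noindent\textbf{Case 1:} $\rho(D)\ge1$.
The left and right kernels of $R(D)$ have dimension at least $2$. So there are
nonzero vectors $\mathbf x$ and $\mathbf y$, both with coordinate $0$ at $q$,
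such that $\mathbf x^TR(D)=0$ and $R(D)\mathbf y=0$. Put
$$
X=\prod_{x_i=1}p_i,\qquad Y=\prod_{y_i=1}d_i.
$$
Then
$$
\mathbf x^T\mathbf u=\aleg{X}{q_1},\qquad \mathbf z^T\mathbf y=\aleg{Y}{q_1}.
$$
Neither $X$ nor $Y$ is a square, so $\leg{X}{\cdot}$ and $\leg{Y}{\cdot}$ are
nontrivial characters mod $L$. A group is not the union of two proper subgroups.
By Dirichlet's theorem we can therefore choose $q_1$ so that both characters
take the value $-1$, and then choose $q_2\equiv qq_1^{-1}\pmod L$. Now
$\mathbf u$ is not in the column space of $R(D)$, and $\mathbf z^T$ is not in
its row space. Hence $\rank B=\rank R(D)+2$ and $\rho(D')=\rho(D)-1$.

\smallskip\noindent\textbf{Case 2:} $\rho(D)=0$.
Fix any prime $q_1\nmid L$. We can choose $q_2\equiv qq_1^{-1}\pmod L$ with
either value of $\leg{q_2}{q_1}$. Changing this value changes exactly the four
entries of $R(D')$ indexed by $q_1$ and $q_2$, so in $B$ it changes only $c$.
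There is at most one $c$ for which $\rank B=\rank R(D)$. Choosing another gives
$\rho(D')\le\rho(D)=0$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lower}, the left side of \eqref{eq:values} is contained in the
right side, and it contains $v(H(s))$ for each $s\in\mathcal S$. Let
$N=sm\in\A$. We show that every integer $\ge e(N)$ occurs.

Choose a prime $q\equiv m\pmod{8a}$. Then $sq\in\A$, and $sq$ has the same
$d_1,\dots,d_r$, $g$, $M$ and $G(\Delta,g)$ as $N$. By the case of equality in
\eqref{eq:rank}, its fundamental discriminant has $r+1$ prime factors and
$\rho=r-\rank M$. We apply Lemma \ref{lem:split} repeatedly, each time to a
prime not dividing $P$ and with $L=8a|D_1|$. After $j\ge r-\rank M$ steps we
have a product $m_j\equiv m\pmod{8a}$ of $j+1$ distinct primes, such that the
fundamental discriminant of $-sm_j$ has $\rho=0$. Then $sm_j\in\A$, and $f'=1$
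in \eqref{eq:D}. Theorem \ref{thm:redei} and \eqref{eq:H} give
$$
v(H(sm_j))=r+j+v(G(\Delta,g)).
$$
These are precisely the integers $\ge e(N)$. This proves \eqref{eq:values} and
the criterion for \eqref{eq:cong}.

It remains to bound $s$. Suppose $N=sm\in\A$ and $s\nmid4aP^3$. Then there is a
prime $\ell\mid P$ such that, with $\alpha=v_\ell(a)$,
$$
v_\ell(N)\ge\alpha+4\quad\text{if $\ell$ is odd},\qquad
v_\ell(N)\ge\alpha+6\quad\text{if $\ell=2$}.
$$
In either case $v_\ell(g)\ge2$. If $\ell$ is odd choose $i\in\{1,2\}$ so that
$v_\ell(g)-i$ is even, and if $\ell=2$ let $i=1$. Choose $c>0$ prime to $P$ with
$c\equiv\ell^i\pmod{a/\ell^\alpha}$, and put
$$
s'=s/\ell^{2i},\qquad m'=mc^2,\qquad N'=s'm'.
$$
Then $N'\equiv N\pmod{a/\ell^\alpha}$, both numbers are divisible by
$\ell^\alpha$, and $N'\equiv N\pmod4$. Thus $N'\in\A$. Passing from $N$ to $N'$
preserves $d_1,\dots,d_r$, $M$ and the symbols $\leg{\Delta}{p}$ for $p\mid P$,
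and it replaces $g$ by $g/\ell^i$.

This does not increase $v(G(\Delta,g))$. For odd $\ell$ the new factor at $\ell$
is odd by Lemma \ref{lem:G}(ii). For $\ell=2$ we use parts (i) and (iii), noting
that $v(g)\ge3$ when $\Delta$ is odd. Hence $e(N')\le e(N)$. If $m$ is a square
then so is $m'$, and $v(H(s'))\le v(H(s))$ by \eqref{eq:H}. After finitely many
such steps we reach a divisor of $4aP^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
A square-free $N\in\A$ is odd, and the primes dividing both $N$ and $P$ are
those dividing $(a,b)$. Also $g=1$. Hence $k\le e(N)\le2r$.

Now let $a=4Q^2$ and $b=-Q$. Every $N\in\A$ has $s=Q$ and $m\equiv-1\pmod{4Q}$,
so $m$ is not a square. We have $g=1$, $d_i=p_i$ and $m^*\equiv1\pmod Q$. Also
$\leg{p_j}{m}=\leg{-1}{p_j}=1$. Thus $M=0$ and $e(N)=2r$. Suitable $Q$ exist for
every $r$ by Dirichlet's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonhol}]
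Let $\alpha=v(a)$, and choose $\beta>0$ with $\beta^2\equiv-b\pmod a$. If
$2^\alpha\mid b$ we may take $v(\beta)=\lceil\alpha/2\rceil$. Choose $N>0$
congruent to $-\beta^2$ modulo a high power of $P$. Then $N\in\A$, and $-N$ is a
square in $\mathbb Q_\ell$ for every $\ell\mid P$. So $r=0$, and
$G(\Delta,g)=g$ by Lemma \ref{lem:G}(i). Therefore
$$
k\le e(N)=v(g)=v(\beta).
$$
If $2^\alpha\mid b$ this gives $2k-1\le\alpha$. Otherwise
$\alpha>v(b)=2v(\beta)\ge2k$.
\end{proof}

\section{A square plus a prime times a square}\label{sec:HL}

\subsection{Three class number relations}
For a negative discriminant $\delta$ let $h(\delta)$ be the class number of the
order of discriminant $\delta$. Put $h_w(\delta)=h(\delta)$, except that
$h_w(-3)=\tfrac13$ and $h_w(-4)=\tfrac12$. We need the following case of the
Eichler--Selberg trace formula.

\begin{theorem}[{\cite[Theorem 2.2]{SV}}]\label{thm:trace}
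Let $q$ be an odd prime and $\chi$ a nontrivial even character mod $q$. For
every $n\ge1$ the trace of $T_n$ on $S_2(\Gamma_0(q),\chi)$ is
\begin{equation}\label{eq:trace}
\begin{split}
\tr T_n=\frac{q+1}{12}\chi(\sqrt n)
&-\frac12\sum_{t^2<4n}\sum_f h_w\left(\frac{t^2-4n}{f^2}\right)c(t,f)\\
&-\sum_{d\mid n}\min(d,n/d)\chi(d).
\end{split}
\end{equation}
Here $\chi(\sqrt n)=0$ unless $n$ is a square, and $f$ runs over the positive
integers for which $(t^2-4n)/f^2$ is a discriminant. If $q\nmid f$ then $c(t,f)$
is the sum of $\chi(x)$ over the distinct roots of $x^2-tx+n$ mod $q$. If
$q\mid f$ it is $q+1$ times this sum.
\end{theorem}

From now on $q$ is $7$, $11$ or $19$, and $\chi$ is a character mod $q$ of order
$3$, $5$ or $3$ respectively. The classes on which $\chi=1$ are those listed in
Theorem \ref{thm:HL}.

\begin{lemma}\label{lem:zero}
For these $q$ and $\chi$, the right side of \eqref{eq:trace} vanishes for every
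$n\ge1$.
\end{lemma}

\begin{proof}
Take $n=1$. Since $q\equiv3\pmod4$, the term $t=0$ vanishes, and
$$
\dim S_2(\Gamma_0(q),\chi)
=\frac{q+1}{12}-1-\frac13\sum_{x^2-x+1\equiv0\ (q)}\chi(x).
$$
The last sum is $-1$, $0$ and $2$ for $q=7$, $11$ and $19$. So the dimension is
$0$ in each case.
\end{proof}

\subsection{Reduction mod $2$}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
Write $N=4n$, and choose $q$ so that $\chi(\ell)\ne1$ for every prime
$\ell\mid n$. A representation can be multiplied by a square, and $4=1^2+3$. So
we may assume that $n>1$ is odd and square-free. Suppose that $4n-t^2$ is not of
the form $py^2$ for any $t$ with $0<t<2\sqrt n$.

We work in the ring generated by $\tfrac13$ and the values of $\chi$, in which
$2$ generates a prime ideal. We claim that the middle term of \eqref{eq:trace}
is $0$ mod $2$. Since $\chi$ is even, $t$ and $-t$ contribute equally, which
cancels the factor $\tfrac12$ when $t\ne0$. Write $t^2-4n=DF^2$ with $D$
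fundamental, so that $f$ runs over the divisors of $F$. There are three cases.

\smallskip\noindent\textbf{Case 1:} $t=0$.
Here $F\le2$. Either $c(0,f)=0$, or the roots are $\pm x$ and $c(0,f)=2\chi(x)$.
So the contribution is $0$ or $-\chi(x)H(4n)$. If $n\equiv1\pmod4$ then
$H(4n)=h(-4n)$ is even by Theorem \ref{thm:redei}. If $n\equiv3\pmod4$ then
$G(-n,2)$ is $2$ or $4$, and again $H(4n)\equiv0\pmod2$.

\smallskip\noindent\textbf{Case 2:} $t>0$ and $D\ne-4$.
By our supposition $D$ is neither $-8$ nor the negative of a prime. So $D$ has
at least two prime factors and $h(D)$ is even. Each $h_w(DF^2/f^2)$ is a
multiple of $h(D)$, and hence is even.

\smallskip\noindent\textbf{Case 3:} $t>0$ and $D=-4$.
If $q\nmid F$ then $x^2-tx+n$ has no root mod $q$, because $q\equiv3\pmod4$, and
so $c(t,f)=0$. If $q\mid f$ then $c(t,f)$ is divisible by $4$, while $2h_w$ is
an integer. Otherwise $q$ divides $F/f$, and $h_w(-4F^2/f^2)$ is a multiple of
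$h(-4q^2)=(q+1)/2$, which is even.

\smallskip
This proves the claim. Since $n$ is odd, square-free and greater than $1$,
Lemma \ref{lem:zero} now gives
$$
0\equiv\sum_{d\mid n}\min(d,n/d)\chi(d)
\equiv\prod_{\ell\mid n}\bigl(1+\chi(\ell)\bigr)\pmod2.
$$
Each $\chi(\ell)$ is $0$ or a nontrivial root of unity of odd order, so no
factor is $0$ mod $2$. This is a contradiction.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} shows that the congruences for $H$ modulo powers of $2$
have three sources: the conductor, genus theory, and the part of the R\'edei
matrix that the progression determines. We expect a similar description for the
values $L(1-j,\chi_D)$ with $j\ge2$, and hence for sums of five and seven
squares. What replaces the matrix $M$ for a cusp form of half-integral weight?

The proof of Theorem \ref{thm:HL} uses a space of cusp forms that vanishes, and
this confines it to small levels. Is every large integer of the form $t^2+py^2$?

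\end{document}
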